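\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{prob}{Problem}[section]
\numberwithin{equation}{section}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\ex}{{\rm ex}}
\newcommand{\EX}{{\rm EX}}
\newcommand{\SPEX}{{\rm SPEX}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title{The optimal range of orders in which spectral extremal graphs are Tur\'an extremal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\flushleft\large\bf Abstract}
Let $\HH$ be a graph family with minimum chromatic number $r+1\geq3$. Put $c_2=\frac14$, and $c_r=\frac{2r-1}{2r^2}$ for $r\geq3$. By theorems of Fang, Tait and Zhai and of Byrne, if $\HH$ is finite and $\ex(n,\HH)\leq e(T_{n,r})+(c_r-\varepsilon)n$ for all large $n$, then $\SPEX(n,\HH)\subseteq\EX(n,\HH)$ once $n$ exceeds an unspecified function of $\HH$.

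We determine how large $n$ must be, and we remove the finiteness assumption. Suppose that $\ex(m,\HH)=e(T_{m,r})+a$ with $a\leq c_rm-3$ for a single order $m$. If the members of $\HH$ have at most $m$ vertices, then $\SPEX(n,\HH)\subseteq\EX(n,\HH)$ for all
\[
n\geq\max\Big\{rm+C(a+1),\ \frac r{r-1}(a+C)^2\Big\},
\]
where $C$ depends only on $r$. Both coefficients $r$ and $\frac r{r-1}$ are best possible. For infinite families the inclusion still holds for large $n$, and we find its optimal range when $\ex(n,\HH)-e(T_{n,r})$ is constant from a given order on.

\section{Introduction}

For a graph family $\HH$, let $\ex(n,\HH)$ be the largest size of an $n$-vertex graph with no subgraph in $\HH$. We write $\EX(n,\HH)$ and $\SPEX(n,\HH)$ for the sets of $\HH$-free graphs $G$ of order $n$ that maximize the size $e(G)$ and the adjacency spectral radius $\rho(G)$, respectively. Put $\chi(\HH)=\min_{H\in\HH}\chi(H)$ and $\phi(\HH)=\sup_{H\in\HH}|H|$. Throughout, $r\geq2$ is fixed, $T_{n,r}$ is the Tur\'an graph, $+$ between graphs denotes the join, and
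\[
p=1-\frac1r,\qquad t_n=e(T_{n,r}),\qquad \sigma(n)=\ex(n,\HH)-t_n .
\]
We call $\sigma(n)$ the \emph{surplus}. It is non-negative when $\chi(\HH)=r+1$.

Settling a conjecture of Cioab\u{a}, Desai and Tait \cite{CDT}, Wang, Kang and Xue \cite{WKX} showed that a forbidden graph $H$ with bounded surplus satisfies $\SPEX(n,H)\subseteq\EX(n,H)$ for large $n$. Fang, Tait and Zhai \cite{FTZ} and then Byrne \cite{Byrne} weakened the hypothesis. Set
\[
c_2=\frac14,\qquad c_r=\frac{2r-1}{2r^2}\quad(r\geq3).
\]

\begin{thm}[\cite{FTZ,Byrne}]\label{old}
Let $\HH$ be a finite family with $\chi(\HH)=r+1$. Suppose that $\sigma(n)<\lfloor\frac n{2r}\rfloor$ for all large $n$, or that $\sigma(n)\leq Qn$ for some $Q<c_r$ and all large $n$. Then $\SPEX(n,\HH)\subseteq\EX(n,\HH)$ for all large $n$.
\end{thm}

Byrne also proved that $c_r$ cannot be increased when $r\geq3$. (He writes it as $\frac{\lceil\alpha\rceil-1}{\lceil\alpha\rceil r}$ for a root $\alpha$ of a certain quadratic, and one checks that $\lceil\alpha\rceil=2r$.) Further results, with hypotheses on the decomposition family, are due to Zhang \cite{Zhang}, Fang, Goryainov, Krotov, Lin and Zhai \cite{FGKLZ}, and Nokhodkar \cite{Nok}. In all of them the family is finite and fixed, and $n$ is large in terms of the family in an unspecified way.

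Our main result gives the range of $n$ in Theorem \ref{old}, for all surpluses allowed there. Its hypothesis concerns one order only, and its constant does not depend on the family. In particular, the forbidden graphs and the surplus may grow with $n$.

\begin{thm}\label{main}
For every $r\geq2$ there is a constant $C$ with the following property. Let $\chi(\HH)=r+1$, and suppose that $\sigma(m)=a\leq c_rm-3$ for some $m\geq\phi(\HH)$. Then $\SPEX(n,\HH)\subseteq\EX(n,\HH)$ for every
\[
n\geq\max\Big\{rm+C(a+1),\ \frac r{r-1}(a+C)^2\Big\}.
\]
\end{thm}

Next we drop every restriction on the orders of the forbidden graphs. Define
\[
\kappa_r=\frac{2r-1+\sqrt{4r-3}}{2(r-1)(1+r^{-1/2})},
\]
so that $\kappa_2=1.533\ldots$ and $\kappa_3=3-\sqrt3$.

\begin{thm}\label{inf}
For every $r\geq2$ there is a constant $C$ such that the following hold for every finite or infinite family $\HH$ with $\chi(\HH)=r+1$.\\
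(i) If $\sigma(m)\leq c_rm-3$ for some $m$, then $\SPEX(n,\HH)\subseteq\EX(n,\HH)$ for all large $n$.\\
(ii) If $\sigma(N)=a$ for $m\leq N\leq n$, then $\SPEX(n,\HH)\subseteq\EX(n,\HH)$ provided that
\[
n\geq\max\Big\{\kappa_rm+C,\ \Big(\frac r{r-1}\Big)^2(a+C)^2\Big\}.
\]
\end{thm}

None of the four leading coefficients in these bounds can be lowered.

\begin{thm}\label{sharp}
For every $r\geq2$ there is a constant $C$ such that, in each of the following cases, some finite family $\HH$ with $\chi(\HH)=r+1$ has the stated properties and satisfies $\SPEX(n,\HH)\cap\EX(n,\HH)=\varnothing$ for the stated $n$.\\
(i) Given a large $a$ and $m\geq4r^2a$: $\phi(\HH)\leq m$, $\sigma(m)=a$, and some $n\geq\frac r{r-1}(a-C)^2$.\\
(ii) Given a large $m$: $\phi(\HH)\leq m$, $\sigma(m)\leq C$, and some $n\geq rm-C$.\\
(iii) Given a large $a$: $\sigma(N)=a$ for all $N\geq2ra$, and some $n\geq(\frac r{r-1})^2(a-C)^2$.\\
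(iv) Given a large $m$ and $0\leq a<\lfloor\frac m{2r}\rfloor$: $\sigma(N)=a$ for all $N\geq m$, and every $n$ with $m<n\leq\kappa_rm-C$.
\end{thm}

The usual stability theorems apply only to forbidden graphs of logarithmic order, so they do not suffice here. We use instead the following theorem, which mentions no forbidden graph.

\begin{thm}\label{stab}
For every $r\geq2$ there is a constant $C_0$ such that the following holds as $n\to\infty$. Let $1\leq b\leq n$, and let $G$ be an $n$-vertex graph with $\rho(G)\geq2t_n/n$. Suppose that every vertex set $S$ with $|S|\geq n/\kappa_r-C_0$ spans at most $t_{|S|}+b$ edges. Then $G$ differs in $O_r(b)$ edges from a complete $r$-partite graph with parts of size $\frac nr+o(n)$.
\end{thm}

Theorem \ref{stab} is related to results stating that graphs of small positive discrepancy are within $o(n^2)$ edges of a Tur\'an graph; see \cite{RST,JTY,XZ}. Here only large sets are constrained, only $\rho(G)$ is bounded from below, and the distance is linear in $b$. Sampling vertices according to a Perron vector, in order to apply an edge bound, was used by Liu \cite{Liu}. We truncate that vector first. In Section \ref{s3}, the description of extremal graphs by small trees and the comparison of stars with paths follow Byrne \cite{Byrne}. The additional difficulty is that vertices may now have about $\sqrt n$ neighbors in their own part.

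Section \ref{s2} contains the proof of Theorem \ref{stab}. Theorems \ref{main}, \ref{inf} and \ref{sharp} are proved in Sections \ref{s3}, \ref{s4} and \ref{s5}, and we close with two problems.

\section{Proof of Theorem \ref{stab}}\label{s2}

We begin with notation. For a graph $G$ with a partition $V=V_1\cup\dots\cup V_r$, let $I$ be the graph of edges inside the parts, and let $M$ be the graph of non-edges between different parts. For a vector $x$, write $x(S)=\sum_{v\in S}x_v$. With $A=A(G)$, put
\[
\Phi(z)=z^TAz-p\,z(V)^2 .
\]
We often use $pn^2-\frac r4\leq2t_n\leq pn^2$. In this section all implied constants depend only on $r$.

Let $\theta=r^{-1/2}$ and
\[
\psi(\mu)=(1-\theta)\mu^2-(1+p)\mu+(1+\theta)p .
\]
The smaller root of $\psi$ is $\mu_0=1/\kappa_r$. Since $\psi(p)>0>\psi(\sqrt p)$, we have $\frac12\leq p<\mu_0<\sqrt p$.

We need Nikiforov's spectral stability theorem.

\begin{lem}[\cite{Nik09}]\label{nik}
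Let $\frac1{\ln n}<c<r^{-8(r+21)(r+1)}$ and $0<\varepsilon<2^{-36}r^{-24}$. An $n$-vertex graph $G$ with $\rho(G)>(p-\varepsilon)n$ either contains $K_{r+1}(\lfloor c\ln n\rfloor,\dots,\lfloor c\ln n\rfloor,\lceil n^{1-\sqrt c}\rceil)$, or differs from $T_{n,r}$ in fewer than $(\varepsilon^{1/4}+c^{1/(8r+8)})n^2$ edges.
\end{lem}

The next lemma is a weighted form of the bound of Hong, Shu and Fang \cite{HSF} and Nikiforov \cite{Nik02}.

\begin{lem}\label{hsf}
Let $B$ be a symmetric $n\times n$ matrix with entries in $[0,1]$ and row sums $d_v\geq\delta$. If $0\leq\lambda\leq\rho(B)$, then $\lambda(\lambda-\delta)\leq\one^TB\one-\delta n$.
\end{lem}

\begin{proof}
Let $z\geq0$ be an eigenvector for $\rho=\rho(B)$ with sum $1$. Then $\rho z_v\leq1$, so $\rho(\rho-\delta)=\sum_v(d_v-\delta)\rho z_v\leq\sum_v(d_v-\delta)$. The inequality is trivial for $\lambda=0$, and its left side is convex in $\lambda$.
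\end{proof}

The \emph{truncation} of a positive vector $x$ is the vector $y$ with $y_v=\min\{x_v,1\}$. By scaling $x$, the sum $y(V)$ can be given any value in $(0,n)$.

\begin{lem}\label{trunc}
Let $\lambda,\mu\in(0,1)$ and $\pi\in[0,1]$. Let $x>0$ satisfy $x^TAx\geq\lambda n\|x\|^2$, and let its truncation $y$ satisfy $y(V)=\mu n$ and $y^TAy\leq\pi\mu^2n^2$.\\
(i) If $\{v:x_v>1\}\subseteq S\subseteq\{v:x_v\geq1\}$ and $|S|=sn$, then
\[
(1-\pi)\mu^2(1-s)(\lambda-s)\leq\lambda(1-\lambda)(\mu-s)^2 .
\]
(ii) Let $s_0=\mu(1-\sqrt{1-\pi})$. If more than $s_0n$ entries of $x$ exceed $1$, then $\lambda(\lambda-\delta)\leq\pi\mu^2+(1-2\mu)\delta$ for some $\delta\in[0,s_0]$.
\end{lem}

\begin{proof}
(i) Let $L=V\setminus S$, so that $x(L)=(\mu-s)n>0$, and put $u=(1-\pi)\mu^2/(\mu-s)^2$. With $J$ the all-ones matrix, $x^T(J-A)x\geq y^T(J-A)y\geq u\,x(L)^2$. Two applications of the Cauchy--Schwarz inequality give
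\[
x(V)^2\geq\frac\lambda s\,x(S)^2+\Big(\frac\lambda{1-s}+u\Big)x(L)^2
\geq x(V)^2\Big(\frac s\lambda+\frac{1-s}{\lambda+u(1-s)}\Big)^{-1},
\]
where the term with $x(S)$ is omitted if $s=0$. This rearranges to $u(1-s)(\lambda-s)\leq\lambda(1-\lambda)$.

(ii) Let $S=\{v:x_v>1\}$, $L=V\setminus S$ and $q_v=x_v/y_v\geq1$. Starting from the zero matrix, raise the entries $B_{uv}$ to $1$ in decreasing order of $q_uq_v$, raising tied entries together, and stop when $y^TBy=\pi\mu^2n^2$. This greedy choice maximizes $x^TBx=\sum B_{uv}q_uq_vy_uy_v$ among matrices with entries in $[0,1]$ and $y^TBy\leq\pi\mu^2n^2$. Hence $\rho(B)\geq\lambda n$.

Since $|S|>s_0n$, the ordered pairs meeting $S$ have total weight $\sum y_uy_v>\pi\mu^2n^2$. So $B$ vanishes on $L\times L$. The rows indexed by $L$ are all equal to one vector $\beta$, supported on $S$, and every row is at least $\beta$ entrywise. Put $\beta(V)=\delta n\leq\mu n$. If $\beta_u>0$ and $v\in S$, then $B_{uv}=1$. It follows that $1-B_{uv}\leq(1-\beta_u)(1-\beta_v)$ for all $u,v$. Summing with weights $y_uy_v$ gives $(1-\pi)\mu^2\leq(\mu-\delta)^2$, that is, $\delta\leq s_0$. Finally, $\one-y$ is supported on $L$, so $\one^TB\one=(\pi\mu^2+2(1-\mu)\delta)n^2$. Now apply Lemma \ref{hsf}.
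\end{proof}

\begin{lem}\label{push}
There are $C_1>0$ and $\mu_1\in(\mu_0,1)$, depending only on $r$, such that the following holds for large $n$. Suppose that $\Phi(z)\leq5n$ for all $z\in[0,1]^V$ with $z(V)\geq\mu_0n-C_1$. Let $x>0$ satisfy $x^TAx\geq\lambda n\|x\|^2$, where $|\lambda-p|\leq24/n$. If $x$ is scaled so that its truncation $y$ has sum $\mu_1n$, then $y^TAy\geq\lambda\mu_1^2n^2$.
\end{lem}

\begin{proof}
Put $s_*=(1-\theta)\mu_0$ and $\Xi(\mu,s)=\mu\psi(\mu)+(p-\mu^2)((1-\theta)\mu-s)$. Expanding gives
\begin{equation}\label{ident}
\mu^2(1-s)(p-s)-p(\mu-s)^2=s\,\Xi(\mu,s).
\end{equation}
As $\Xi(\mu_0,s)=(p-\mu_0^2)(s_*-s)$, we can fix $\mu_1\in(\mu_0,1)$ so that $\Xi$ is at least a positive constant for $|\mu-\mu_0|\leq\mu_1-\mu_0$ and $0\leq s\leq\frac23s_*$. The implied constants below do not depend on $C_1$. For every scaling of $x$ with $\mu\geq\mu_0-C_1/n$, Lemma \ref{trunc} applies with $\pi=p+20/n$, and its part (i) yields
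\begin{equation}\label{sXi}
s\,\Xi(\mu,s)\leq O(1/n).
\end{equation}

First scale $x$ so that $\mu=\mu_0-C_1/n$, and let $sn$ entries exceed $1$. Then $\psi(\mu)=\Omega(C_1/n)$ and $s_0=(1-\theta)\mu+O(1/n)$. The affine function
\[
\delta\mapsto p(p-\delta)-p\mu^2-(1-2\mu)\delta
\]
equals $p(p-\mu^2)$ at $0$ and $(1-\theta)\psi(\mu)$ at $(1-\theta)\mu$. For large $C_1$ it is therefore $\Omega(C_1/n)$ on $[0,s_0]$, and Lemma \ref{trunc}(ii) forces $s\leq s_0$. Then $\Xi(\mu,s)=\Omega(C_1/n)$, and \eqref{sXi} gives $s=O(1/C_1)$. Fix $C_1$ so that $s<s_*/2$.

Now scale $x$ up continuously until $\mu=\mu_1$. The $\lceil s_*n/2\rceil$-th largest entry never reaches $1$, since at that moment \eqref{sXi} would fail for $s=\lceil s_*n/2\rceil/n$. So at the end the proportion $s$ of entries exceeding $1$ is still below $s_*/2<\lambda$. Replacing $p$ by $\lambda$ changes the left side of \eqref{ident} by $O(s/n)$, so
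$\mu_1^2(1-s)(\lambda-s)\geq\lambda(\mu_1-s)^2$. Lemma \ref{trunc}(i) with $\pi=y^TAy/(\mu_1n)^2$ now gives $\pi\geq\lambda$.
\end{proof}

Our last lemma uses locally correlated random signs, in the spirit of Alon's bound on bisections \cite{Alon}. Recall Khintchine's inequality: $\E|\sum\xi_ia_i|\geq\frac12(\sum a_i^2)^{1/2}$ for independent uniform signs $\xi_i$.

\begin{lem}\label{sparse}
For every $c\geq1$ there are $\eta,c'>0$ with the following property. Let $\Gamma$ be an $N$-vertex graph with maximum degree $\Delta\leq\eta N$, and let $0\leq B\leq cN$. If $u^TA(\Gamma)u\leq B$ for all $u\in[-1,1]^N$ with sum zero, then $e(\Gamma)\leq c'B$.
\end{lem}

\begin{proof}
Write $A=A(\Gamma)$. If $u\in[-1,1]^N$ has mean $\bar u$, then the hypothesis for $\frac12(u-\bar u\one)$ gives
\begin{equation}\label{center}
u^TAu\leq4B+\frac2N\sum_{v,w}d(v)u_vu_w .
\end{equation}
Let $q$ be odd and $X_q=\{v:d(v)\geq q\}$. Choose independently a uniform sign $\xi_v$ for each vertex, and a uniform $q$-subset $T_v\subseteq N(v)$ for each $v\in X_q$. Put $T_v=\varnothing$ for $v\notin X_q$. Let $u_v=\frac12(\xi_v+{\rm sgn}\,\xi(T_v))$ for $v\in X_1$, and $u_v=0$ for isolated $v$.

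Given the sets $T_v$, all of $\xi_v$ and ${\rm sgn}\,\xi(T_v)$ are increasing functions of $\xi$ with mean zero. By Harris's inequality, any two of them are non-negatively correlated. Therefore
\[
\E\,u^TAu\geq\frac14\sum_{v\in X_q}\E|\xi(T_v)|\geq\frac{\sqrt q}8|X_q| .
\]
Put $T_v^+=T_v\cup\{v\}$. Then $\E\,u_vu_w\leq\Pr(T_v^+\cap T_w^+\neq\varnothing)$. For every vertex $z$ we have $\sum_vd(v)\Pr(z\in T_v^+)\leq(q+1)\Delta$. Conditioning on $T_w$ and treating $v=w$ separately, we get $\sum_vd(v)\E\,u_vu_w\leq((q+1)^2+1)\Delta\leq5q^2\Delta$. Thus \eqref{center} implies
\[
\frac{\sqrt q}8|X_q|\leq4B+10q^2\eta|X_1| .
\]
Fix an odd $q_0\geq(128c)^2$ and let $\eta=1/(160q_0^2)$. The case $q=1$ gives $|X_1|\leq64B$. The case $q=q_0$ then shows that $X=X_{q_0}$ has at most $64B/\sqrt{q_0}\leq N/2$ vertices. At most $64q_0B$ edges have an end outside $X$. Applying the hypothesis to the vector equal to $1$ on $X$ and to $-|X|/(N-|X|)$ elsewhere, we obtain $2e(X)\leq B+128q_0B$.
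\end{proof}

We can now prove the stability theorem.

\begin{proof}[Proof of Theorem \ref{stab}]
Let $C_0=C_1+101$. The first claim uses the rounding method of Ageev and Sviridenko \cite{AS}.

\begin{claim}\label{round}
Let $z\in[0,1]^V$ with $z(V)\geq\mu_0n-C_0+1$, and let $\omega$ be the clique number of the subgraph induced by the support of $z$. Then $\Phi(z)\leq2b+2\omega\leq4n$.
\end{claim}

\begin{proof}
Take two fractional coordinates $u,v$, and move weight $\tau$ from $v$ to $u$. This changes $\Phi$ by a linear function of $\tau$ minus $2A_{uv}\tau^2$. Move in a direction in which the linear term is non-negative, until one coordinate becomes integral. Nothing is lost if $uv\notin E(G)$, so we may assume that the fractional coordinates form a clique. At most $\omega-1$ further steps, each losing at most $2$, leave at most one fractional coordinate. Rounding it in the better direction loses at most $\frac14$. We arrive at a set $S$ with $|S|\geq z(V)-1$, and $\Phi(\one_S)=2e(S)-p|S|^2\leq2b$.
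\end{proof}

As in \cite{Nik08}, we discard vertices of small weight. While the current graph, of order $n'$, has a non-negative unit Perron vector with an entry $x_v^2\leq\frac1{8n'}$, delete $v$. This lowers $\rho$ by at most $2\rho x_v^2\leq\frac14$. After $j$ steps the graph $G'$ satisfies
\begin{equation}\label{del}
\rho(G')\geq pn'+\frac j4-\frac r{4n}.
\end{equation}
For $j\leq100$, Claim \ref{round} shows that Lemma \ref{push} applies to $G'$. If $j$ reaches $100$, some positive vector has Rayleigh quotient at least $pn'+24$. Lemma \ref{push} then gives $\Phi(y)\geq24\mu_1^2n'>6n'$, contrary to Claim \ref{round}. So the process stops with $j<100$.

In the next three claims we work in the final graph $G'$ and write $n$ for its order. Its unit Perron vector satisfies $(8n)^{-1/2}<x_v\leq\sqrt n/\rho(G')$. Lemma \ref{push} with $\lambda=p-\frac r{4n^2}$ gives a vector $y\in[0,1]^V$ with
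\begin{equation}\label{yy}
y(V)=\mu_1n,\qquad\min_vy_v=\Omega(1),\qquad\Phi(y)\geq-\tfrac r4 .
\end{equation}

\begin{claim}\label{nsd}
$\Phi(u)\leq O(b)$ for all $u\in[-2,2]^V$.
\end{claim}

\begin{proof}
Let $\alpha=(\mu_0+\mu_1)/(2\mu_1)<1$. For a small constant $\gamma>0$, Claim \ref{round} applies to both vectors $\alpha y\pm\gamma u$. With $\omega=\omega(G')$ we get
\[
2\alpha^2\Phi(y)+2\gamma^2\Phi(u)=\Phi(\alpha y+\gamma u)+\Phi(\alpha y-\gamma u)\leq4b+4\omega .
\]
So $\Phi(u)\leq O(b+\omega)$. For the indicator of a largest clique this reads $\omega^2/r-\omega\leq O(b+\omega)$, whence $\omega=O(\sqrt b)$.
\end{proof}

\begin{claim}\label{close}
$G'$ differs from $T_{n,r}$ in $o(n^2)$ edges.
\end{claim}

\begin{proof}
Let $q=\lfloor\sqrt{\ln n}\rfloor$, and let $B_1,\dots,B_\ell$ be the vertex sets of a maximal collection of disjoint copies of $K_{r+1}(q,\dots,q)$. Each has $\Phi(\one_{B_i})\geq q^2$. For independent uniform signs, $\E\,\Phi(\sum\xi_i\one_{B_i})=\sum\Phi(\one_{B_i})$. Hence $\ell q^2=O(n)$ by Claim \ref{nsd}, and the sets $B_i$ cover $o(n)$ vertices. Since $x_v^2=O(1/n)$, deleting all edges at these vertices leaves spectral radius at least $(p-o(1))n$. Apply Lemma \ref{nik} with $c=(\ln n)^{-1/2}$ to the remaining graph.
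\end{proof}

\begin{claim}\label{inner}
$G'$ has a partition with parts of size $\frac nr+o(n)$ and $e(I)=O(b)$.
\end{claim}

\begin{proof}
By Claim \ref{close}, we can write $V=U_1\cup\dots\cup U_r\cup Z$, where $|Z|=o(n)$, $|U_i|=\frac nr+o(n)$, and each $G'[U_i]$ has maximum degree $o(n)$. For vectors with sum zero, $\Phi(u)=u^TAu$. So Claim \ref{nsd} and Lemma \ref{sparse} provide a constant $\eta>0$ such that any set $U$ with $|U|\geq\frac n{2r}$ and $\Delta(G'[U])\leq\eta|U|$ spans $O(b)$ edges. In particular, $e(U_i)=O(b)$.

Call $z\in Z$ \emph{bad} if it has at least $\frac{\eta n}{2r}$ neighbors in every $U_i$. Add each other vertex of $Z$ to a set $U_i$ in which it has fewer than $\frac{\eta n}{2r}$ neighbors. The enlarged sets still span $O(b)$ edges. It remains to show that there are $O(b/n)$ bad vertices, since these can then be placed arbitrarily.

A bad vertex has at most $\frac n{4r}$ non-neighbors in all (type $0$), or at least $\frac n{5r^2}$ non-neighbors in some $U_i$ (type $i$). Let $T$ be a set of $q$ bad vertices of one type. For type $0$, each $z\in T$ has $(Ay)_z-p\,y(V)=\Omega(n)$, because $\mu_1>\frac12$. So
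\[
\Phi(y+\one_T)\geq\Omega(qn)-q^2-\tfrac r4 .
\]
For type $i$, the density $\vartheta_z=|N(z)\cap U_i|/|U_i|$ is bounded away from $0$ and $1$. By Khintchine's inequality there are signs $(\xi_z)_{z\in T}$ for which $f(v)=\sum_{z\in T}\xi_z(A_{zv}-\vartheta_z)$ satisfies $\sum_{v\in U_i}|f(v)|=\Omega(\sqrt q\,n)$. Note that $\sum_{v\in U_i}f(v)=0$. Let $u$ equal $\xi$ on $T$, equal ${\rm sgn}f$ minus its mean on $U_i$, and vanish elsewhere. Then
\[
\Phi(u)\geq2\sum_{v\in U_i}|f(v)|-q^2-8e(U_i).
\]
In both cases Claim \ref{nsd} gives $\sqrt q\,n=O(b+q^2)$. As $b\leq n$, this fails when $q$ is a large constant. So the number $q$ of bad vertices of each type is bounded, and the same estimate then gives $q=O(b/n)$.
\end{proof}

Every complete $r$-partite graph $K$ satisfies $z^TA(K)z\leq p\,z(V)^2$ for all $z$. Hence $\Phi(y)\leq y^TA(I)y-y^TA(M)y$, and \eqref{yy} gives $e(M)=O(b)$. In the same way, $\rho(G')\leq pn'+x^TA(I)x=pn'+O(b/n)$. By \eqref{del}, only $j=O(b/n)$ vertices were deleted. Putting them back costs $O(b)$ edges, which completes the proof.
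\end{proof}

\section{Proof of Theorem \ref{main}}\label{s3}

We need two more lemmas. The first is obtained by Dirac's deletion argument \cite{Dirac}.

\begin{lem}\label{dirac}
Let $\chi(\HH)=r+1$ and $N\geq m$.\\
(i) If $\sigma(m)<\lfloor\frac m{2r}\rfloor$, then $\sigma(N)\leq\sigma(m)$.\\
(ii) If $\sigma(m)<\lceil\frac mr\rceil-1$, then $\sigma(N)<\lceil\frac Nr\rceil-1$.
\end{lem}

\begin{proof}
Let $d_N=t_N-t_{N-1}=N-\lceil\frac Nr\rceil$. The degrees of $T_{N,r}$ show that $2t_N\leq N(d_N+1)-\lceil\frac Nr\rceil$. We use induction on $N>m$. For (i), an $N$-vertex graph with $t_N+\sigma(m)+1$ edges has a vertex of degree at most $d_N$. Deleting it leaves at least $t_{N-1}+\sigma(m)+1$ edges. For (ii), put $e_N=t_N+\lceil\frac Nr\rceil-1=t_{N-1}+N-1$. Then $2e_N<N(d_{N-1}+2)$. So an $N$-vertex graph with $e_N$ edges has a vertex of degree at most $d_{N-1}+1=e_N-e_{N-1}$, and we delete it.
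\end{proof}

For a partitioned graph, call a vertex \emph{ordinary} if it is isolated in $I\cup M$. Define
\[
g(v)=d_I(v)-d_M(v),\quad w(X)=e(I[X])-e(M[X]),\quad\delta_i=|V_i|-\frac nr,\quad D=\sum_i\delta_i^2 .
\]
Thus $d(v)=pn-\delta_i+g(v)$ for $v\in V_i$, and $2e(G)=pn^2-D+2w(V)$. A partition, or a vertex set, is \emph{balanced} if its $r$ parts differ in size by at most one. A balanced set $S$ spans $t_{|S|}+w(S)$ edges. Finally, put
\[
R(G)=n\rho(G)-2e(G)\geq0 .
\]

\begin{lem}\label{expand}
Suppose that $D=o(n^2)$, $\Delta(I\cup M)=O(\sqrt n)$ and $\sum_vg(v)^2=O(n)$. Then
\begin{equation}\label{upper}
n\rho(G)\leq pn^2+2w(V)-\tfrac13D+O(1).
\end{equation}
Let $g_i$ be the mean of $g$ on $V_i$, and let $\bar g=\frac1r\sum_ig_i$. If $D=O(1)$, then
\begin{equation}\label{RR}
R(G)=\frac1{pn}\sum_i\sum_{v\in V_i}(g(v)-g_i)^2+\frac1r\sum_i(\delta_i-g_i+\bar g)^2+O(n^{-1/2}).
\end{equation}
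If moreover $e(I)+e(M)=O(\sqrt n)$, then
\begin{equation}\label{R1}
R(G)=\frac1{pn}\sum_vg(v)^2+\frac Dr+O(n^{-1/2}).
\end{equation}
\end{lem}

\begin{proof}
Let $\zeta=(\sqrt n+\sqrt D)/n=o(1)$, and let $\Pi$ be the orthogonal projection onto the vectors that are constant on each part. In operator norm, $A=J-\frac nr\Pi+O(\zeta n)$, and $\rho=pn+O(\zeta n)$. Let $B$ be the compression of $A$ to $\one^\perp$. Then $\rho-B=pn+\frac nr\Pi+O(\zeta n)$ is positive definite on $\one^\perp$. Put $z=A\one-\frac{2e(G)}n\one\in\one^\perp$. Writing a Perron vector as $\one+u$ with $u\perp\one$, we find $(\rho-B)u=z$ and $n\rho=2e(G)+z^Tu$. Therefore
\[
R(G)=z^T(\rho-B)^{-1}z=(1+O(\zeta))\Big(\frac{\|z-\Pi z\|^2}{pn}+\frac{\|\Pi z\|^2}n\Big).
\]
Here $\|z-\Pi z\|^2=\sum_i\sum_{v\in V_i}(g(v)-g_i)^2=O(n)$, and $\|\Pi z\|^2=\min_c\sum_i|V_i|(\delta_i-g_i+c)^2$. Since $g_i=O(1)$, the choice $c=0$ gives $R(G)\leq\frac23D+O(1)$, which is \eqref{upper}. If $D=O(1)$, then $|V_i|=\frac nr+O(1)$ and \eqref{RR} follows. Under the last assumption $g_i=O(n^{-1/2})$, which gives \eqref{R1}.
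\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $f=\max\{m,\phi(\HH)\}$. Consider a sequence of tuples $(\HH,m,a,n)$ with $\chi(\HH)=r+1$,
\begin{equation}\label{seq}
\sigma(m)=a\leq c_rm-3,\qquad\sqrt{pn}-a\to\infty,
\end{equation}
and one of the following properties:
\begin{itemize}
\item[(A)] $f=O(\sqrt n)$;
\item[(B)] $f=m$, $m/\sqrt n\to\infty$ and $(n-rm)/(a+1)\to\infty$.
\end{itemize}
We show that $\SPEX(n,\HH)\subseteq\EX(n,\HH)$ eventually. This suffices, because counterexamples for $C=1,2,\dots$ would contain such a subsequence. Asymptotic notation now refers to the sequence.

Let $k_2=2$, and $k_r=2r$ for $r\geq3$. Put $\beta=1-1/k_r=rc_r$ and $h=\lfloor m/r\rfloor$. Then
\begin{equation}\label{ah}
a<\beta h-2 .
\end{equation}

We treat both kinds of extremal graph together. Either $G\in\SPEX(n,\HH)$ and $x$ is a non-negative Perron vector with largest entry $1$, or $G\in\EX(n,\HH)$ and $x=\one$. In both cases $n\rho(G)\geq2\,\ex(n,\HH)$, and $x^TA(G')x\leq x^TAx$ for every $\HH$-free graph $G'$ on $V$. Moreover,
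\begin{equation}\label{repl}
x(U)\leq x(N(v))\quad\text{if replacing $N(v)$ by $U\subseteq V\setminus\{v\}$ keeps $G$ $\HH$-free.}
\end{equation}
This is clear if $x_v>0$. If $x_v=0$, then $x$ is also a Perron vector of the new graph, so $x(U)=0$.

\begin{claim}\label{c1}
$G$ has a partition with $D=o(n^2)$ such that:\\
(P1) $\Delta(I\cup M)=O(\sqrt n)$;\\
(P2) $w(X)\leq a$ whenever $X$ has at most $h$ vertices in each part;\\
(P3) deleting $o(n)$ vertices and adding ordinary vertices to any parts keeps $G$ $\HH$-free.
\end{claim}

\begin{proof}
In case (B) we have $a=o(m)$ and $m\leq n/2$. By Lemma \ref{dirac}(i), Theorem \ref{stab} applies with $b=a+1$. So $e(I)+e(M)=O(a+1)=O(\sqrt n)$, and (P1) holds. By \eqref{upper}, $D=O(a+1)$. Each part thus has at least $\frac nr-O(a+1)\geq m$ ordinary vertices. Padding $X$ with them to a balanced $m$-set gives (P2). Every $m$-vertex subgraph of a graph described in (P3) embeds in $G$, which gives (P3).

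Now assume (A). By Lemma \ref{dirac}(ii), Theorem \ref{stab} applies with $b=n$. Choose a partition minimizing $e(I)+e(M)$. This minimum is $O(n)$, and $D=o(n^2)$ because $e(G)=t_n+o(n^2)$. Call $v$ \emph{light} if $d_M(v)\leq n^{1/4}$. All but $O(n^{3/4})$ vertices are light. Call a set \emph{thin} if its $M$-degrees sum to at most $\frac n{2r}$. We record two facts.
\begin{itemize}
\item[(a)] (P2) holds for thin $X$. Indeed, we can add light vertices one at a time, creating no new edge of $M$, until we have a balanced $m$-set.
\item[(b)] Suppose that $U\subseteq V\setminus V_j$ and that all subsets of $U$ with at most $f$ vertices are thin. Then a new vertex joined to $U$ creates no member of $\HH$. Indeed, its neighbors in a copy of a member have more than $f$ common neighbors in $V_j$, and one of these can replace it.
\end{itemize}

No vertex has $n^{4/5}$ neighbors in every part. Otherwise a greedy choice of light neighbors would give a copy of $K_1+T_{m-1,r}$, which has $t_m+\lceil\frac mr\rceil-1>t_m+a$ edges. Moving $v$ to another part $V_j$ changes $e(I)+e(M)$ by $2(|N(v)\cap V_j|-d_I(v))+o(n)$. By minimality, $\Delta(I)=o(n)$.

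Let $Z=\{v:d_M(v)>\frac n{4rf}\}$, so that $|Z|=O(\sqrt n)$. Any $f$ vertices outside $Z$ have $M$-degree sum at most $\frac n{4r}$. By (b) and \eqref{repl},
\begin{equation}\label{weights}
x(N(v))\geq x(V\setminus V_j)-O(\sqrt n)\quad\text{for all $v$ and $j$}.
\end{equation}
On the other hand, for $v\in V_j$,
\begin{equation}\label{own}
x(N(v))=x(V\setminus V_j)+x(N_I(v))-x(N_M(v)).
\end{equation}
So the sums $x(N(v))$ differ by $o(n)$, and hence $x_v=1-o(1)$ for all $v$. It follows that $d_M(v)\leq2d_I(v)+O(\sqrt n)=o(n)$. A vertex together with $h-1$ of its $I$-neighbors outside $Z$ would now contradict (a). Therefore $d_I(v)<h+|Z|$, and (P1) follows.

Next we show that only $o(n)$ edges of $I$ meet $Z$. If $h\leq n^{2/5}$, then every $h$-set is thin by (P1). So $\Delta(I)<h$, and at most $h|Z|=o(n)$ edges meet $Z$. Let $h>n^{2/5}$, and let $Z'\subseteq Z\cap V_i$ have at most $2n^{1/3}$ vertices. At most $a$ edges lie inside $Z'$ or join $Z'$ to $V_i\setminus Z$. Indeed, $a+1$ such edges would lie in a thin set of at most $2n^{1/3}+a+1\leq h$ vertices, contrary to (a). Split $Z\cap V_i$ into $O(n^{1/6})$ blocks of size at most $n^{1/3}$, and apply this to all unions of two blocks. We obtain the bound $O(an^{1/3})=o(n)$.

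Finally, delete $Z$ and return its vertices to their parts as ordinary vertices, one at a time. By the argument for (b), the resulting graph is $\HH$-free. By extremality and $x_v=1-o(1)$, only $o(n)$ edges of $M$ meet $Z$. Hence every set of at most $f$ vertices is thin. Now (a) gives (P2), and repeating the argument for (b) gives (P3).
\end{proof}

In both cases, (P3) and \eqref{repl} give \eqref{weights} and $x(N_M(v))\leq x(N_I(v))$. By \eqref{own} and (P1), $x_v=1-O(n^{-1/2})$. Therefore
\begin{equation}\label{dM}
d_M(v)\leq(1+O(n^{-1/2}))\,d_I(v)\quad\text{for all }v.
\end{equation}
In particular, $|g(v)|\leq d_I(v)$.

Call a component of $I$ \emph{small} if it is a tree with fewer than $k_r$ vertices. Let $Y$ be the set of vertices in the other components, and let $F$ be the forest formed by the small components in $V_1$.

\begin{claim}\label{c2}
We have $|Y\cap V_i|<h$ for each $i$. After renumbering the parts, at most $20k_r^2m$ edges of $I\cup M$ lie outside $F$.
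\end{claim}

\begin{proof}
A component on $q$ vertices that is not small has at least $\beta q$ edges. Suppose that $|Y\cap V_i|\geq h$. Taking whole components and a connected piece of one more, we find $h$ vertices spanning at least $\beta h-1$ edges. This contradicts (P2) and \eqref{ah}. So $|Y\cap V_i|<h$, and $Y\cap V_i$ spans at most $a$ edges.

Suppose that two parts each contain $2k_rh$ non-trivial small components. Choose $\lfloor h/2\rfloor$ disjoint edges in small components of the first. By \eqref{dM}, their ends have at most $k_rh$ neighbors in $M$. So we can choose $\lfloor h/2\rfloor$ disjoint edges in the second part avoiding these neighbors. The resulting set $X$ has $w(X)\geq h-1>a$, a contradiction.

We may thus assume that at most $r(a+2k_r^2h)$ edges of $I$ lie outside $V_1$. Every edge of $M$ has an end outside $V_1$, so by \eqref{dM}, $e(M)$ is at most four times this number. The total is at most $a+5r(a+2k_r^2h)\leq20k_r^2m$.
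\end{proof}

In both (A) and (B), therefore, $I\cup M$ has $O(\sqrt n)$ edges outside $F$. Also $\sum_{v\in Y}d_I(v)\leq2ra$, so $\sum_vg(v)^2=O(n)$ and Lemma \ref{expand} applies.

Call a tree $T$ \emph{admissible} if placing any number of disjoint copies of $T$ in one part of a complete $r$-partite graph always gives an $\HH$-free graph. Let $k$ be the largest order below $k_r$ of an admissible tree. Note that $k\geq1$ depends only on $\HH$. If $k\geq2$, then $r\geq3$ and $a\geq\lfloor h/2\rfloor$, so we are in case (A).

\begin{claim}\label{c3}
$D=O(1)$. If $k=1$, then $e(I)+e(M)=O(\sqrt n)$. If $k\geq2$, then all but $o(n)$ vertices of $V_1$ lie in components of $F$ of order $k$.
\end{claim}

\begin{proof}
We can balance the partition by turning $O(\sqrt D+1)$ vertices outside $Y$ into ordinary vertices of other parts. By (P3) and \eqref{upper},
\[
pn^2+2w(V)-O(\sqrt D+1)\leq2\,\ex(n,\HH)\leq n\rho(G)\leq pn^2+2w(V)-\tfrac13D+O(1).
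\]
Hence $D=O(1)$. In case (B) there is nothing more to prove, so assume (A). Each of $V_2,\dots,V_r$ has at least $f$ ordinary vertices. Thus a tree is admissible if it occurs $f$ times as a component of $F$ meeting no edge of $M$. So the components of $F$ of order greater than $k$ cover $O(\sqrt n)$ vertices. This settles $k=1$.

For $k\geq2$, admissibility gives $\ex(n,\HH)\geq t_n+\frac{k-1}k\cdot\frac nr-O(1)$. By the inequalities above, $e(F)\geq\frac{k-1}k|V_1|-o(n)$. So the components of order less than $k$ cover $o(n)$ vertices.
\end{proof}

The next claim bounds the contribution of the vertices of large inner degree.

\begin{claim}\label{c4}
Let $\Lambda=\sum_{v\in Y}g(v)^2$. Then $\Lambda\leq2a^2+O(\sqrt n)$. If $k\geq2$, then
\[
\Lambda\leq\frac32\Big(\frac{2r-k}{2r-1}\Big)^2a^2+O(\sqrt n).
\]
\end{claim}

\begin{proof}
By \eqref{dM}, the negative values of $g$ on $Y$ have total absolute value $O(1)$. No edge of $I$ leaves $Y$, so (P2) gives $\sum_{v\in Y}g(v)\leq2w(Y)\leq2a$. Also $g(v)\leq w(Y\cap V_i)\leq a$ for $v\in Y\cap V_i$. The first bound follows.

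Let $k\geq2$ and $b=a-\frac{k-1}kh$. Given $X\subseteq Y$, add to it $\lfloor(h-|X\cap V_1|)/k\rfloor$ components of $F$ of order $k$ that meet no edge of $M$. Then (P2) yields
\begin{equation}\label{bb}
w(X)-\frac{k-1}k|X\cap V_1|\leq b+O(1).
\end{equation}
In particular $b\geq-O(1)$. The first paragraph, with \eqref{bb} in place of (P2), shows that $Y\setminus V_1$ contributes at most $2b^2+O(\sqrt n)$ to $\Lambda$.

For a component $L$ of $I[Y\cap V_1]$, put $b_L=e(L)-\frac{k-1}k|L|$. Then $b_L\geq0$, and $e(L)\leq k(b_L+1)$ because $|L|\leq e(L)+1$. By \eqref{bb}, $\sum_Lb_L\leq b+O(1)$. Since $d_L(u)+d_L(v)\leq e(L)+1$ for each edge $uv$, the squared degrees in $L$ sum to at most $e(L)^2+e(L)$. There are $O(\sqrt n)$ such components, so $Y\cap V_1$ contributes at most $k^2b^2+O(\sqrt n)$. Finally, $k^2+2\leq\frac32k^2$, and $h\geq a/\beta$ gives $kb\leq\frac{2r-k}{2r-1}a$.
\end{proof}

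Put $\gamma=2(k-1)/k$, and let $\tau=\frac rn\sum_vd_F(v)^2$. By Claim \ref{c3}, $g_1=\gamma+o(1)$ and $g_i=o(1)$ for $i\geq2$. So \eqref{RR} becomes
\begin{equation}\label{Rk}
R(G)=\frac\Lambda{pn}+\frac{\tau-\gamma^2}{r-1}+\frac{D-2\gamma\delta_1+p\gamma^2}r+o(1).
\end{equation}
For $k=1$, \eqref{R1} gives the more precise formula
\begin{equation}\label{Rone}
R(G)=\frac\Lambda{pn}+\frac Dr+O(n^{-1/2}).
\end{equation}

\begin{claim}\label{c5}
Either the partition is balanced, or $k\geq2$ and it becomes balanced when one leaf of $F$ is made an ordinary vertex of another part. The latter move preserves $e(G)$ and lowers $R(G)$ by at most $o(1)$.
\end{claim}

\begin{proof}
Suppose that $\ell=|V_i|-|V_j|-1\geq1$. Moving a vertex from $V_i$ to $V_j$ lowers $D$ by $2\ell$. The moves below keep the graph $\HH$-free by (P3). They preserve $\Lambda$, change $\tau$ by $o(1)$, and leave \eqref{Rk} valid.

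If $i\neq1$ or $k=1$, turn an ordinary vertex of $V_i$ into an ordinary vertex of $V_j$. Then $e(G)$ grows by $\ell$, and $n\rho(G)$ grows by at least $2\ell-\frac2r(\ell+\gamma)-o(1)$. This is positive, since either $\gamma=0$, or $r\geq3$ and $\gamma<2$. So both kinds of extremality are contradicted.

Hence $i=1$ and $k\geq2$, so that $\gamma\geq1$. Turn a leaf of $F$ meeting no edge of $M$ into an ordinary vertex of $V_j$. Then $e(G)$ grows by $\ell-1$, and $R(G)$ changes by $\frac2r(\gamma-\ell)+o(1)\geq-\frac2r(\ell-1)-o(1)$. Extremality forces $\ell=1$. Thus $V_1$ exceeds a smallest part by two, and every other part exceeds it by at most one. The claim follows.
\end{proof}

Now take $G\in\SPEX(n,\HH)$ and $G^*\in\EX(n,\HH)$. Since $\rho(G)\geq\rho(G^*)$,
\[
2\big(e(G^*)-e(G)\big)\leq R(G)-R(G^*),
\]
and it suffices to show that the right side is less than $2$. All balanced partitions have the same $D$, and their values of $\delta_1$ differ by at most one. If $k=1$, then \eqref{Rone}, Claims \ref{c4} and \ref{c5}, and \eqref{seq} give
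\[
R(G)-R(G^*)\leq\frac{2a^2}{pn}+O(n^{-1/2})<2 .
\]

Let $2\leq k\leq2r-1$. The squared degrees of a $k$-vertex tree sum to at least $4k-6$ and at most $k(k-1)$. So the two values of $\tau$ differ by at most $(k-2)(k-3)/k+o(1)$. By \eqref{Rk}, Claims \ref{c4} and \ref{c5}, and $a^2\leq pn$, we have $R(G)-R(G^*)\leq E(k)+o(1)$, where
\[
E(k)=\frac32\Big(\frac{2r-k}{2r-1}\Big)^2+\frac{(k-2)(k-3)}{k(r-1)}+\frac{4(k-1)}{kr}.
\]
This function is convex for $k>0$, since the coefficient $\frac6{r-1}-\frac4r$ of $\frac1k$ is positive. For $r\geq3$,
\begin{align*}
E(2)&=\frac{6(r-1)^2}{(2r-1)^2}+\frac2r<2,\\
E(2r-1)&=2+\frac3{2(2r-1)^2}-\frac{6r-8}{r(r-1)(2r-1)}<2 .
\end{align*}
Hence $E(k)<2$ throughout, and $G\in\EX(n,\HH)$. Theorem \ref{main} is proved.
\end{proof}

\section{Proof of Theorem \ref{inf}}\label{s4}

For families of unbounded order, property (P3) can fail. The following lemma does without it.

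\begin{lem}\label{const}
Let $\chi(\HH)=r+1$ and $\sigma(N)=a$ for $m\leq N\leq n$, where $m\leq\mu_0n-C_0$ and $a=O(\sqrt n)$. For large $n$, every $G\in\EX(n,\HH)\cup\SPEX(n,\HH)$ has a partition with $e(I)+e(M)=O(\sqrt n)$, $D=O(1)$, $w(V)=a-O(1)$, and $w(X)\leq a$ for all $X\subseteq V$. If $G\in\EX(n,\HH)$, then the partition is balanced and $w(V)=a$.
\end{lem}

\begin{proof}
Apply Theorem \ref{stab} with $b=a+1$. Each part has $\frac nr-o(n)$ ordinary vertices. So the non-ordinary vertices of $X$ extend by ordinary vertices to a balanced set of size at least $m$, and $w(X)\leq a$. From $n\rho(G)\geq2t_n+2a$ and \eqref{upper} we get $D=O(1)$ and $w(V)=a-O(1)$. The last assertion holds because $e(G)\leq t_n+w(V)$, with equality only for balanced partitions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{inf}]
(i) Let $\mathcal C$ be the class of graphs obtained from a complete $r$-partite graph by placing in its first part a spanning forest with components of order less than $k_r$, and then changing at most $20k_r^2m$ pairs. The \emph{core} of such a graph is the partitioned subgraph induced by the ends of the changed pairs and the trees containing them. There are finitely many possible cores. A member of $\mathcal C$ is determined by its core and by a vector that counts the remaining trees of each type and the remaining vertices in each other part. Increasing this vector gives a supergraph.

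By Dickson's lemma, every subset of $\mathbb N^d$ has finitely many minimal elements. So there are finitely many graphs in $\mathcal C$, none of them $\HH$-free, such that each member of $\mathcal C$ that is not $\HH$-free contains one of them. Choose a member of $\HH$ inside each. Let $\HH_0$ consist of these members, one member of chromatic number $r+1$, and all members with at most $m$ vertices. Then $\HH_0$ is finite, $\ex(m,\HH_0)=\ex(m,\HH)$, and every $\HH_0$-free graph in $\mathcal C$ is $\HH$-free.

Apply case (A) of Section \ref{s3} to the fixed family $\HH_0$. For large $n$ it gives $\SPEX(n,\HH_0)\subseteq\EX(n,\HH_0)$, and by Claim \ref{c2} all these graphs lie in $\mathcal C$. They are therefore $\HH$-free. Since $\HH_0\subseteq\HH$, it follows that $\EX(n,\HH)=\EX(n,\HH_0)$ and $\SPEX(n,\HH)=\SPEX(n,\HH_0)$.

(ii) As before, it suffices to consider a sequence with $p\sqrt n-a\to\infty$ and $m\leq\mu_0n-C_0$. Apply Lemma \ref{const} to $G\in\SPEX(n,\HH)$ and $G^*\in\EX(n,\HH)$. Let $D_0$ be the value of $D$ for balanced partitions. For $G$, write $D=D_0+2\ell$ and $w(V)=a-j$. Then $j,\ell$ are bounded non-negative integers, and $e(G^*)-e(G)=j+\ell$.

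Let $X=\{v\in V_i:g(v)<0\}$. As $w(X)\geq0$,
\[
a\geq w(V\setminus X)=w(V)-\sum_{v\in X}g(v)+w(X)\geq a-j+\sum_{v\in X}|g(v)| .
\]
So the negative values of $g$ have total absolute value at most $rj$, and the positive values sum to at most $2a+rj$. Also $g(v)\leq w(V_i)\leq a$ for $v\in V_i$. Hence $\sum_vg(v)^2\leq2a^2+O(\sqrt n)$, and \eqref{R1} gives
\[
2(j+\ell)\leq R(G)-R(G^*)\leq\frac{2a^2}{pn}+\frac{2\ell}r+O(n^{-1/2}).
\]
Thus $j+p\ell\leq\frac{a^2}{pn}+O(n^{-1/2})<p$, and so $j=\ell=0$.
\end{proof}

\section{Proof of Theorem \ref{sharp}}\label{s5}

Two of the constructions use a pair of stars in different parts, as does the example in the last section of \cite{FTZ}. We delete a matching between their leaves. Given a complete $r$-partite graph $K$, choose distinct vertices $u,u_1,\dots,u_q$ in one part and $v,v_1,\dots,v_q$ in another. Let $K^{(q)}$ be obtained by adding all edges $uu_i$ and $vv_i$ and deleting all edges $u_iv_i$. Each index $i$ contributes at most one to $w(X)$, so
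\begin{equation}\label{double}
w(X)\leq w(V)=q\ \text{ for all }X,\qquad\sum_zg(z)^2=2q^2 .
\end{equation}
In particular, every $N$-vertex subgraph of $K^{(q)}$ has at most $t_N+q$ edges.

Let $\mathcal P_a$ be the class of all subgraphs of complete $r$-partite graphs with a matching of size $a$ added to one part. For $N\geq2ra$, its $N$-vertex members have at most $t_N+a$ edges, with equality exactly for $T_{N,r}$ with such a matching. In each construction below $\chi(\HH)=r+1$, because $\HH$ contains no $r$-partite graph but contains a Tur\'an graph with a matching of size $a+1$ in one part.

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $C'$ be a large constant depending on $r$.

(i) Put $m_0=4r^2a$. Let $\HH$ consist of the $m_0$-vertex graphs that are neither in $\mathcal P_a$ nor subgraphs of any $K^{(a-1)}$. Then $\sigma(m_0)=a$. By Lemma \ref{dirac}(i), and since $\mathcal P_a$ is $\HH$-free, $\sigma(N)=a$ for all $N\geq m_0$. Let $n$ be the largest multiple of $r$ with $\sqrt{pn}\leq a-C'$.

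Let $G^*\in\EX(n,\HH)$. By Lemma \ref{const}, $D=0$, $w(V)=a$, and $e(M)\leq e(I)\leq ra$. So there are at most $4ra$ non-ordinary vertices, and they lie in a balanced $m_0$-set. This set spans $t_{m_0}+a$ edges, so it induces $T_{m_0,r}$ with a matching added. Comparing degrees gives $g(v)\in\{0,1\}$ for all $v$, and $R(G^*)=O(n^{-1/2})$ by \eqref{R1}. On the other hand, $G_0=T_{n,r}^{(a-1)}$ is $\HH$-free and has one edge fewer. By \eqref{R1} and \eqref{double},
\[
n\rho(G_0)-n\rho(G^*)=-2+\frac{2(a-1)^2}{pn}+O(n^{-1/2})>0 .
\]

(ii) Put $a=2r(r-1)-1$, and let $N$ be large and $n=rN$. Let $H_*$ be the complete $r$-partite graph with classes of sizes $N-2r+3,2a+1,\dots,2a+1$, with one edge added to the first class. Choose $N$ so that $|H_*|=m$; then $n=rm-O(1)$. Let $m_0=2r(a+1)$, and let $\HH$ consist of $H_*$ and all $m_0$-vertex graphs with more than $t_{m_0}+a$ edges. By Lemma \ref{dirac}(i), the surplus is at most $a$ at all orders from $m_0$ on.

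Let $G^*\in\EX(n,\HH)$. Theorem \ref{stab} gives $e(I)+e(M)=O(1)$, and $w(V)\leq a$ as in Lemma \ref{const}. Suppose that $V_i$ contains an edge. Since $G^*$ is $H_*$-free, $\delta_i\leq-2(r-1)$. Then $D\geq\frac r{r-1}\delta_i^2\geq2a+2$, so $e(G^*)<t_n$, a contradiction. Hence $\EX(n,\HH)=\{T_{n,r}\}$.

Let $G_0$ be the complete $r$-partite graph with parts of sizes $N-2r+2,N+2,\dots,N+2$, with a matching of size $a$ added to the first part. In a copy of $H_*$ in $G_0$, each class would contain an ordinary vertex. These $r$ vertices lie in distinct parts, which forces each class into a single part. The first class would then lie in the first part, which is too small. So $G_0$ is $\HH$-free. It has $t_n-1$ edges and $D=4r(r-1)$. By \eqref{R1},
\[
n\rho(G_0)=pn^2-2+4(r-1)+o(1)>n\rho(T_{n,r}).
\]

(iii) Let $n$ be the largest multiple of $r$ with $p\sqrt n\leq a-C'$. Let $K$ have parts of sizes $\frac nr+1,\frac nr-1,\frac nr,\dots,\frac nr$, and put $G_0=K^{(a)}$. Let $\HH$ consist of the graphs with at most $n$ vertices that are neither in $\mathcal P_a$ nor subgraphs of $G_0$. By \eqref{double}, $\sigma(N)=a$ for $2ra\leq N\leq n$, and Lemma \ref{dirac}(i) extends this to $N>n$. As $e(G_0)=t_n+a-1$, every $G^*\in\EX(n,\HH)$ is $T_{n,r}$ with a matching added. By \eqref{R1},
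\[
n\rho(G_0)-n\rho(G^*)=-2+\frac{2a^2}{pn}+\frac2r+O(n^{-1/2})>0 .
\]

(iv) Let $\HH$ consist of all $m$-vertex graphs with more than $t_m+a$ edges. Then $\sigma(N)=a$ for $N\geq m$. For $n>m$, a graph $G^*\in\EX(n,\HH)$ therefore has minimum degree at least $t_n-t_{n-1}\geq pn-1$. Lemma \ref{hsf} gives $\rho(G^*)\leq pn+O(1)$.

Let $s=\lfloor(1-\theta)m\rfloor$, and let $G_0$ be the join of $K_s$ with $n-s$ isolated vertices. Any $m$ vertices of $G_0$ span at most $\binom m2-\binom{m-s}2\leq\frac12(pm^2-s)\leq t_m$ edges, so $G_0$ is $\HH$-free. Its spectral radius is the larger root of $P(\lambda)=\lambda^2-(s-1)\lambda-s(n-s)$, and
\[
P(pn)=(1-\theta)\,\psi(m/n)\,n^2+O(n).
\]
The function $\psi$ is convex, with $\psi(\mu_0)=0>\psi(1)$. So for $m<n\leq\kappa_rm-C'$ we have $P(pn)\leq-\Omega(C'n)$. As $P'\leq2n$ on $[0,n]$, this gives $\rho(G_0)\geq pn+\Omega(C')>\rho(G^*)$.
\end{proof}

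\section{Concluding remarks}

The threshold for $n$ in Theorem \ref{inf}(i) cannot be bounded in terms of $m$ and $r$ alone. Indeed, the families in the proof of Theorem \ref{sharp}(ii) satisfy its hypothesis at an order depending only on $r$, while the inclusion fails for them at arbitrarily large orders. An explicit range thus needs some further assumption, such as the bound on $\phi(\HH)$ in Theorem \ref{main} or the constant surplus in Theorem \ref{inf}(ii).

For $r=2$ we have kept the constant $\frac14$ of \cite{FTZ}, and we make no claim about larger surpluses. Two finer questions about Theorem \ref{main} are also left unanswered here.

\begin{prob}
Can the term $rm+C(a+1)$ in Theorem \ref{main} be replaced by $rm+C$?
\end{prob}

\begin{prob}
Theorem \ref{sharp}(i) shows that the term $\frac r{r-1}(a+C)^2$ is best possible, up to the value of $C$, whenever $a\leq m/(4r^2)$. Is this so for every pair with $a\leq c_rm-3$?
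\end{prob}

\begin{thebibliography}{99}
\bibitem{AS} A. Ageev, M. Sviridenko, Pipage rounding: a new method of constructing algorithms with proven performance guarantee, J. Comb. Optim. 8 (2004) 307--328.
\bibitem{Alon} N. Alon, On the edge-expansion of graphs, Combin. Probab. Comput. 6 (1997) 145--152.
\bibitem{Byrne} J. Byrne, A sharp spectral extremal result for general non-bipartite graphs, arXiv:2411.18637.
\bibitem{CDT} S. Cioab\u{a}, D.N. Desai, M. Tait, The spectral radius of graphs with no odd wheels, European J. Combin. 99 (2022) 103420.
\bibitem{Dirac} G. Dirac, Extensions of Tur\'an's theorem on graphs, Acta Math. Acad. Sci. Hungar. 14 (1963) 417--422.
\bibitem{FGKLZ} L. Fang, S. Goryainov, D. Krotov, H. Lin, M. Zhai, The spectral Tur\'an problem: characterizing spectral-consistent graphs, arXiv:2508.12070.
\bibitem{FTZ} L. Fang, M. Tait, M. Zhai, Tur\'an numbers for non-bipartite graphs and applications to spectral extremal problems, arXiv:2404.09069.
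\bibitem{HSF} Y. Hong, J. Shu, K. Fang, A sharp upper bound of the spectral radius of graphs, J. Combin. Theory Ser. B 81 (2001) 177--183.
\bibitem{JTY} O. Janzer, I. Tomon, F. Yip, Tight bounds for positive discrepancy via eigenvalues, arXiv:2609.37961.
\bibitem{Liu} C. Liu, Unbalanced Tur\'an and spectral Tur\'an problems with prescribed large maximum degree, arXiv:2608.26634.
\bibitem{Nik02} V. Nikiforov, Some inequalities for the largest eigenvalue of a graph, Combin. Probab. Comput. 11 (2002) 179--189.
\bibitem{Nik08} V. Nikiforov, A spectral condition for odd cycles in graphs, Linear Algebra Appl. 428 (2008) 1492--1498.
\bibitem{Nik09} V. Nikiforov, Stability for large forbidden subgraphs, J. Graph Theory 62 (2009) 362--368.
\bibitem{Nok} A.-H. Nokhodkar, Symmetric spectral extremal graphs for families whose decomposition family contains a linear forest, arXiv:2612.35914.
\bibitem{RST} E. R\"aty, B. Sudakov, I. Tomon, Positive discrepancy, MaxCut, and eigenvalues of graphs, arXiv:2311.02070.
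\bibitem{WKX} J. Wang, L. Kang, Y. Xue, On a conjecture of spectral extremal problems, J. Combin. Theory Ser. B 159 (2023) 20--41.
\bibitem{XZ} L. Xu, B. Zhou, Positive discrepancy of graphs far from Tur\'an graphs, arXiv:2610.02681.
\bibitem{Zhang} W. Zhang, Spectral skeletons and applications, arXiv:2501.14218.
\end{thebibliography}

\end{document}
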